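\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The spectrum of weighted ergodic averages]{A pigeonhole proof of the multifractal formalism for weighted ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short counting proof of Fan's dimension estimates for the level sets of weighted ergodic averages on a full shift. We cut the time axis at the perfect squares and keep the largest term of the partition function of each block. The selected words form a product Cantor set which lies in the level set and has the required dimension. Neither Gibbs measures nor limit theorems of probability are used. A separate argument shows that Fan's hypotheses force the pressure to be differentiable, so that his estimates are always equalities.
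\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an alphabet with $q\ge 2$ letters and let $T$ be the shift on $X=S^{\mathbb N}$, where $\mathbb N=\{0,1,\dots\}$. Two points whose first disagreement is at the coordinate $n$ are at distance $q^{-n}$. We write $\dim$ for the Hausdorff dimension and ${\rm Dim}$ for the packing dimension. Given real functions $f_k\in C(X)$ with $M:=\sup_k\|f_k\|_\infty<\infty$, put
$$
S_nf(x)=\sum_{k=0}^{n-1}f_k(T^kx).
$$
Weighted Birkhoff sums correspond to $f_k=w_kf$, with one function $f$ and a bounded sequence $(w_k)$. Let $\underline A(x)$ and $\overline A(x)$ be the lower and upper limits of $S_nf(x)/n$. The sets to be measured are
$$
E([a,b])=\{x\in X:\ a\le \underline A(x)\le \overline A(x)\le b\},\qquad E(a)=E([a,a]).
$$

\medskip

For constant weights there is a large literature, see for instance \cite{FF,FFW,TV}. The weighted problem was taken up by Fan \cite{Fan2021}, using the formalism of \cite{Fan1997}. B\'ar\'any, Rams and Shi \cite{BRS} proved that the spectrum is concave and continuous for uniformly equicontinuous sequences $(f_k)$, and computed it for weights which are typical for an ergodic quasi-Bernoulli measure. Makhmudov, Verbitskiy and Xiao \cite{MVX} derive bounds on multifractal spectra from large deviation principles, and count weighted sums among their examples.

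\medskip

Let $\mathbb E$ denote integration against the uniform Bernoulli measure on $X$, and let $Z_n(t)=\mathbb E\,e^{tS_nf}$. Fan's two hypotheses are the following.

\smallskip
\noindent (H1) For every $t\in\mathbb R$, the limit $\displaystyle\psi(t)=\lim_{n\to\infty}\frac1n\log\big(q^nZ_n(t)\big)$ exists.

\smallskip
\noindent (H2) There is a constant $D$ such that, whenever $x$ and $y$ have the same first $n$ coordinates,
$$
\sum_{k=0}^{n-1}|f_k(T^kx)-f_k(T^ky)|\le D.
$$

\noindent In \cite{Fan2021}, (H2) is printed with $T^{k+1}$ in place of $T^k$. That form implies ours, by prefixing a common letter to $x$ and $y$, and it follows from ours with the constant $D+2M$.

The {\bf pressure} $\psi$ is finite and convex. Its {\bf subderivative} at $\lambda$ is the compact interval
$$
\partial\psi(\lambda)=\{\alpha:\ (t-\lambda)\alpha\le\psi(t)-\psi(\lambda)\ \text{ for all } t\in\mathbb R\},
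$$
and its {\bf conjugate} is $\psi^*(\alpha)=\sup_t(t\alpha-\psi(t))$. These definitions give at once
\begin{equation}\label{eq:conj}
-\psi^*(\alpha)=\psi(\lambda)-\lambda\alpha\qquad(\alpha\in\partial\psi(\lambda)).
\end{equation}

Our purpose is to give a simple proof of the main theorem of \cite{Fan2021}.

\begin{theorem}[Fan {\cite[Theorem 1.1]{Fan2021}}]\label{thm:main}
Assume {\rm (H1)} and {\rm (H2)}, and write $\partial\psi(\lambda)=[\alpha_-,\alpha_+]$. If $\lambda\ge0$, then
$$
-\frac{\psi^*(\alpha_+)}{\log q}\le\dim E(\partial\psi(\lambda))\le{\rm Dim}\,E(\partial\psi(\lambda))\le-\frac{\psi^*(\alpha_-)}{\log q}.
$$
If $\lambda<0$, the same holds with $\alpha_-$ and $\alpha_+$ interchanged.
\end{theorem}

The original proof shows that the partition functions are quasi-multiplicative, constructs a Gibbs measure as a weak limit, and computes its free energy. It then deduces a law of large numbers from a large deviation theorem and passes to local dimensions. We replace all these steps by one application of the pigeonhole principle. The largest term of a partition function is an exponential in the parameter. On the logarithmic scale it is a straight line which lies below the pressure and nearly touches it at $\lambda$. The slope of this line is the average on the selected words, and its intercept is their entropy. Thus a single choice both places a Cantor set inside the level set and gives its dimension.

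The ingredients have a long history. Replacing a partition function by its largest term is classical in statistical mechanics \cite{Lanford} and underlies the method of types \cite[Section 2.1]{DZ}. Rutar \cite{Rutar} uses that method to compute $L^q$-spectra of self-similar measures. Lower bounds by Moran sets of concatenated words appear in \cite{FF,FFW}, and concatenation is used for weighted sums in \cite{BRS}. Our upper bound is the usual counting argument, as in \cite{Fan2021}. The point here is to make the choice separately in each block, with no prescribed target value. The blocks then need not resemble each other, and convexity alone determines the average.

\medskip

Problem 1 of \cite{Fan2021} asks when the pressure exists and is differentiable. Under (H2), the second property turns out to follow from the first.

\begin{theorem}\label{thm:diff}
Under {\rm (H1)} and {\rm (H2)}, the function $\psi$ is differentiable on $\mathbb R$. Hence, for every $\lambda\in\mathbb R$ and $\alpha=\psi'(\lambda)$,
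$$
\dim E(\alpha)={\rm Dim}\,E(\alpha)=\frac{\psi(\lambda)-\lambda\alpha}{\log q}.
$$
\end{theorem}

When $f_k$ does not depend on $k$, this differentiability is known from the uniqueness of equilibrium states \cite{Bowen}; see also Heurteaux's theorem on quasi-Bernoulli measures \cite{Heurteaux}. We have not found the non-stationary statement in the literature. Theorem \ref{thm:diff} is a complement and plays no part in the proof of Theorem \ref{thm:main}, which is entirely contained in Section \ref{sect:main}.

\section{Largest terms: Proof of Theorem \ref{thm:main}}\label{sect:main}

We use two basic facts about dimensions (see \cite{Falconer}). The packing dimension is countably stable and lies between the Hausdorff dimension and the upper box dimension. If a probability measure on $K\subset X$ gives mass at most $q^{-sn}$ to every cylinder of length $n$, for all large $n$, then $\dim K\ge s$ (the mass distribution principle).

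Changing every $f_k$ to $-f_k$ changes $\psi(t)$ to $\psi(-t)$, so we may assume $\lambda\ge0$. Write $E=E(\partial\psi(\lambda))$.

\subsection{Cutting at the squares}

Fix a letter $o\in S$. For an interval of integers $I=[m,n)$, let
$$
f_I(x)=\sum_{k\in I}f_k(x_k,\dots,x_{n-1},o,o,\dots).
$$
This function depends only on the coordinates in $I$, and we also regard it as a function on $S^I$. By (H2),
\begin{equation}\label{eq:cut}
\Big|\sum_{k\in I}f_k(T^kx)-f_I(x)\Big|\le D.
\end{equation}
For $j\ge1$ take the block $I_j=[(j-1)^2,j^2)$, round down to an integer, and set
$$
g_j=\lfloor f_{I_j}\rfloor,\qquad G_J=g_1+\dots+g_J,\qquad z_j(t)=\sum_{u\in S^{I_j}}e^{tg_j(u)}.
$$
Since $|f_{I_j}|\le(2j-1)M$, the function $g_j$ takes at most $Cj$ values, where $C=4M+2$.

For $J^2\le n<(J+1)^2$, (\ref{eq:cut}) gives $|S_nf-G_J|\le(D+1+2M)J$, which is $o(J^2)$. Therefore
\begin{equation}\label{eq:A}
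\underline A(x)=\liminf_{J\to\infty}\frac{G_J(x)}{J^2},\qquad \overline A(x)=\limsup_{J\to\infty}\frac{G_J(x)}{J^2}.
\end{equation}
The blocks are disjoint, so the same estimate and (H1) give, for each fixed $t$,
\begin{equation}\label{eq:Z}
\prod_{j=1}^Jz_j(t)=\sum_{u\in S^{J^2}}e^{tG_J(u)}=q^{J^2}\,\mathbb E\,e^{tG_J}=e^{J^2\psi(t)+o(J^2)}.
\end{equation}

\subsection{Lower bound}

Group the terms of $z_j(\lambda)$ according to the value of $g_j$. Let $b_j$ be a value whose group has the largest sum, and let $W_j=\{u\in S^{I_j}:g_j(u)=b_j\}$. There are at most $Cj$ groups, so
\begin{equation}\label{eq:pigeon}
\#W_j\,e^{tb_j}\le z_j(t)\quad(\forall t\in\mathbb R),\qquad \#W_j\,e^{\lambda b_j}\ge\frac{z_j(\lambda)}{Cj}.
\end{equation}
Define
$$
K=W_1\times W_2\times\cdots\subset X,\qquad \alpha_J=\frac1{J^2}\sum_{j=1}^Jb_j,\qquad h_J=\frac1{J^2}\sum_{j=1}^J\log\#W_j.
$$
Take logarithms in (\ref{eq:pigeon}) and sum over $j\le J$. By (\ref{eq:Z}), and because $\sum_{j\le J}\log(Cj)=o(J^2)$, we obtain
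\begin{equation}\label{eq:line}
h_J+t\alpha_J\le\psi(t)+o(1)\quad(\forall t\in\mathbb R),\qquad h_J+\lambda\alpha_J=\psi(\lambda)+o(1).
\end{equation}

Subtracting the second relation from the first gives
$$
(t-\lambda)\alpha_J\le\psi(t)-\psi(\lambda)+o(1)
$$
for each $t$. So every limit point of the bounded sequence $(\alpha_J)$ belongs to $\partial\psi(\lambda)$. As $G_J/J^2=\alpha_J$ at every point of $K$, (\ref{eq:A}) shows that $K\subset E$.

The product of the uniform distributions on the sets $W_j$ is a probability measure on $K$. It gives mass at most $e^{-J^2h_J}$ to a cylinder of length $n$, where $J=\lfloor\sqrt n\rfloor$. Since $J^2/n\to1$, the mass distribution principle and (\ref{eq:line}) yield
$$
\dim E\ge\dim K\ge\liminf_{J\to\infty}\frac{h_J}{\log q}\ge\frac{\psi(\lambda)-\lambda\alpha_+}{\log q}.
$$

\subsection{Upper bound}

Let $a<\alpha_-$. By (\ref{eq:A}), the non-empty set $E$ is covered by the sets
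$$
F_m=\{x:\ G_J(x)\ge aJ^2\ \text{ for all } J\ge m\},\qquad m\ge1.
$$
For $J\ge m$, the number of cylinders of length $J^2$ which meet $F_m$ is at most
$$
\sum_{u\in S^{J^2}}e^{\lambda(G_J(u)-aJ^2)}=e^{J^2(\psi(\lambda)-\lambda a)+o(J^2)},
$$
by (\ref{eq:Z}). Since $(J+1)^2/J^2\to1$, each non-empty $F_m$ has upper box dimension at most $(\psi(\lambda)-\lambda a)/\log q$. Using countable stability and letting $a\uparrow\alpha_-$, we get
$$
{\rm Dim}\,E\le\frac{\psi(\lambda)-\lambda\alpha_-}{\log q}.
$$
In view of (\ref{eq:conj}), the two bounds prove Theorem \ref{thm:main}. \qed

\section{Differentiability of the pressure: Proof of Theorem \ref{thm:diff}}\label{sect:diff}

For a finite interval $I$, put $p_I(t)=\log\sum_{u\in S^I}e^{tf_I(u)}$. The bound $p_I''\le M^2|I|^2$ is obvious, and we need to improve on its order.

\subsection{A variance bound}

We use the doubling argument for sums of weakly dependent variables, which goes back to Ibragimov \cite{Ibragimov}. The correlation bound (\ref{eq:var}) is also of a standard kind, see \cite{Bradley}.

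\begin{lemma}[Subquadratic variance]\label{lem:var}
For every $R>0$ there is $\rho\in(1,2)$ such that
$$
p_I''(t)\le(M+3D)^2\rho^{2k}
$$
whenever $|t|\le R$ and $I$ is an interval of length $2^k$.
\end{lemma}

\begin{proof}
Fix $I$ and $t$. Variances are taken with respect to the probability $P=e^{tf_I-p_I(t)}$ on $S^I$, so that $p_I''(t)={\rm Var}\,f_I$. Let $c=e^{-4RD}$ and $\rho=\sqrt{4-2c}\in[\sqrt2,2)$.

If $B'$ and $B''$ are consecutive intervals, then (\ref{eq:cut}), applied to $B'$ and to a point whose coordinates after $B''$ all equal $o$, gives
\begin{equation}\label{eq:add}
|f_{B'\cup B''}-f_{B'}-f_{B''}|\le D.
\end{equation}
Cut $I$ anywhere into a left part and a right part, and write its words accordingly as $uv$. By (\ref{eq:add}),
$$
P(uv)P(u'v')\ge c\,P(uv')P(u'v).
$$
Summing over $u'$ and $v'$ gives $P(uv)\ge c\,P_1(u)P_2(v)$, where $P_1$ and $P_2$ are the marginals. Hence, for centred functions $U$ of $u$ and $V$ of $v$, we have ${\rm Var}(U-V)\ge c\,({\rm Var}\,U+{\rm Var}\,V)$. By the parallelogram identity,
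\begin{equation}\label{eq:var}
{\rm Var}(U+V)\le(2-c)({\rm Var}\,U+{\rm Var}\,V),
\end{equation}
and this is unaffected by adding constants to $U$ and $V$.

For $0\le i\le k$, let $s_i$ be the largest standard deviation of $f_B$ over the intervals $B\subset I$ of length $2^i$. Then $s_0\le M$. Given $B\subset I$ of length $2^{i+1}$, with halves $B'$ and $B''$, cut $I$ between them and apply (\ref{eq:var}) to $f_{B'}$ and $f_{B''}$. Together with (\ref{eq:add}), this gives $s_{i+1}\le\rho s_i+D$. Since $3\rho>4$, it follows that $s_{i+1}+3D\le\rho(s_i+3D)$. Thus $s_k\le(M+3D)\rho^k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:diff}}

Fix $\lambda$, let $R=|\lambda|+1$, and take $\rho$ from Lemma \ref{lem:var}. Put $\ell=2^k$ and $h=\rho^{-k}\le1$. For every interval $I$ of length $\ell$, the lemma and Taylor's formula give
$$
p_I(\lambda+h)+p_I(\lambda-h)-2p_I(\lambda)\le(M+3D)^2.
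$$
Cutting $[0,J\ell)$ into $J$ such intervals and using (\ref{eq:cut}), we have
\begin{equation}\label{eq:tile}
\Big|\log\big(q^{J\ell}Z_{J\ell}(t)\big)-\sum_{j=0}^{J-1}p_{[j\ell,(j+1)\ell)}(t)\Big|\le|t|DJ.
\end{equation}
Take second differences, divide by $J\ell$ and let $J\to\infty$. With $\partial\psi(\lambda)=[\alpha_-,\alpha_+]$, we find
$$
h(\alpha_+-\alpha_-)\le\psi(\lambda+h)+\psi(\lambda-h)-2\psi(\lambda)\le\frac{(M+3D)^2+4RD}{2^k}.
$$
So $\alpha_+-\alpha_-=O((\rho/2)^k)$ as $k\to\infty$, and therefore $\alpha_+=\alpha_-$. Thus $\psi$ is differentiable at $\lambda$, and the dimension formula follows from Theorem \ref{thm:main}. \qed

\section{Final remarks}

R.1. Section \ref{sect:main} needs less than (H2). It is enough that (\ref{eq:cut}) hold with a bound $D_{|I|}=o(|I|)$, because the total error $\sum_{j\le J}D_{2j-1}$ is then still $o(J^2)$. For $f_k=w_kf$ one can take $D_\ell=\|w\|_\infty\sum_{i=1}^{\ell}{\rm var}_i(f)$, where ${\rm var}_i(f)$ is the largest oscillation of $f$ on a cylinder of length $i$. So Theorem \ref{thm:main} holds for every continuous $f$ and every bounded weight for which the pressure exists.

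\medskip

R.2. Cutting into blocks also verifies (H1) for the dynamically defined weights of \cite{Fan2021}. Let $f_k=w_kf$ with $\sum_i{\rm var}_i(f)<\infty$, so that (H2) holds. Suppose that $w\in[-L,L]^{\mathbb N}$ is generic for a measure $\nu$, meaning that its empirical measures under the shift $\Theta$ converge weakly to $\nu$. For fixed $t$ and $\ell$ we have $p_{[k,k+\ell)}(t)=\Phi_\ell(\Theta^kw)$ with $\Phi_\ell$ continuous. Tile $[0,n)$ by intervals of length $\ell$ as in (\ref{eq:tile}), leaving at most $2\ell$ sites uncovered, and average over the $\ell$ possible offsets. This gives
$$
\Big|\frac1n\log\big(q^nZ_n(t)\big)-\frac1{n\ell}\sum_{k=0}^{n-1}\Phi_\ell(\Theta^kw)\Big|\le\frac{|t|D}{\ell}+O\Big(\frac{\ell}{n}\Big).
$$
Letting $n\to\infty$ and then $\ell\to\infty$, we see that $\psi(t)$ exists and equals $\lim_\ell\ell^{-1}\int\Phi_\ell\,d\nu$. This applies to almost every realization of a bounded ergodic stationary sequence, and to the values of a continuous function along any orbit of a uniquely ergodic system. It recovers Theorems 1.2(a) and 1.4 of \cite{Fan2021} and the existence part of Theorem 1.3 there, but not the analyticity statements. For related existence results on products of non-negative matrices, see \cite{Furman,FW}.

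\medskip

R.3. For the M\"obius weight and a function $f$ with summable variations, Theorem \ref{thm:diff} reduces the existence of a differentiable pressure, asked about in \cite[Problem 2]{Fan2021}, to (H1) alone. Our arguments do not decide whether (H1) holds in that case.

\begin{thebibliography}{99}

\bibitem{BRS} B. B\'ar\'any, M. Rams and R. Shi, \emph{On the multifractal spectrum of weighted Birkhoff averages}, arXiv:2006.06774.

\bibitem{Bowen} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory 8 (1974/75), 193--202.

\bibitem{Bradley} R. C. Bradley, \emph{Basic properties of strong mixing conditions. A survey and some open questions}, Probab. Surv. 2 (2005), 107--144.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{Falconer} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, Wiley, 1990.

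\bibitem{Fan1997} A. H. Fan, \emph{Multifractal analysis of infinite products}, J. Stat. Phys. 86 (1997), 1313--1336.

\bibitem{Fan2021} A. H. Fan, \emph{Multifractal analysis of weighted ergodic averages}, Adv. Math. 377 (2021), 107488. Numbering refers to arXiv:2004.03795.

\bibitem{FF} A. H. Fan and D. J. Feng, \emph{On the distribution of long-term time averages on symbolic space}, J. Stat. Phys. 99 (2000), 813--856.

\bibitem{FFW} A. H. Fan, D. J. Feng and J. Wu, \emph{Recurrence, dimension and entropy}, J. London Math. Soc. 64 (2001), 229--244.

\bibitem{FW} A. H. Fan and M. Wu, \emph{A topological version of Furstenberg--Kesten theorem}, preprint.

\bibitem{Furman} A. Furman, \emph{On the multiplicative ergodic theorem for uniquely ergodic systems}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 797--815.

\bibitem{Heurteaux} Y. Heurteaux, \emph{Estimations de la dimension inf\'erieure et de la dimension sup\'erieure des mesures}, Ann. Inst. H. Poincar\'e Probab. Statist. 34 (1998), 309--338.

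\bibitem{Ibragimov} I. A. Ibragimov, \emph{A note on the central limit theorem for dependent random variables}, Theory Probab. Appl. 20 (1975), 135--141.

\bibitem{Lanford} O. E. Lanford, \emph{Entropy and equilibrium states in classical statistical mechanics}, Lecture Notes in Physics 20, Springer, 1973, 1--113.

\bibitem{MVX} M. Makhmudov, E. Verbitskiy and Q. Xiao, \emph{Multifractal formalism from large deviations}, arXiv:2402.15642.

\bibitem{Rutar} A. Rutar, \emph{Multifractal analysis via Lagrange duality}, arXiv:2312.08974.

\bibitem{TV} F. Takens and E. Verbitskiy, \emph{On the variational principle for the topological entropy of certain non-compact sets}, Ergodic Theory Dynam. Systems 23 (2003), 317--348.

\end{thebibliography}

\end{document}
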